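\documentclass[10pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\oR}{\overline{R}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Frac}{Frac}\DeclareMathOperator{\codeg}{codeg}

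\begin{document}
\title{Mutation Sequences for the Universal $R$-Matrix\\ in Arbitrary Cluster Realizations of $\cU_q(\g)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a symmetrizable Kac--Moody algebra. A cluster realization of $\cU_q(\g)$ is a homomorphism to a quantum torus algebra that sends the Chevalley generators to cluster monomials. We prove that the two amalgamations of any two cluster realizations are joined by a finite sequence of mutations intertwining the coproduct with its opposite. If $\g$ is of finite type, or if the realizations are irreducible, this sequence is conjugation by the universal $R$-matrix. The reduced $R$-matrix is then a central factor times finitely many quantum dilogarithms of monomials, also for untwisted and twisted quantum affine algebras. The proof uses a normal form: outside finite type, $\g$ must be affine, and after a braid twist every cluster realization is a deformation of Feigin's homomorphism for a translation.
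\end{abstract}

{\small\textbf{Keywords.} Quantum groups, quantum affine algebras, cluster algebras, $R$-matrix}

\tableofcontents

\section{Introduction}

Schrader and Shapiro \cite{SS1} in type $A$, and Ip \cite{Ip1} in every finite type, embedded $\cU_q(\g)$ into the quantum torus algebra of a quiver attached to a punctured disk. They showed that the coproduct becomes amalgamation of quivers, and that the universal $R$-matrix becomes a sequence of mutations. Goncharov and Shen \cite{GS} gave a geometric construction independent of the type, and Shen \cite{Sh} found the image in the simply-laced case.

These results concern one mutation class of quivers for each finite-dimensional $\g$. Here we show that the theorem on mutations holds for every quiver that realizes the quantum group, and for every symmetrizable Kac--Moody algebra.

\subsection{The universal $R$-matrix as a sequence of mutations}

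A \emph{cluster realization} $\iota$ is given by a quiver with one frozen node for each simple root, such that $e_i,f_i$ are represented by cluster monomials and $K_i$ by monomials (Definition \ref{def:real}). It need not be injective. Two cluster realizations have an amalgamation $\iota*\iota'=(\iota\ox\iota')\circ\Delta$, which is again a cluster realization.

Our \textbf{first main result} (Theorem \ref{thm:main}) is that $\iota*\iota'$ and $\iota'*\iota$ are always related by finitely many mutations. Moreover, if $\g$ is of finite type or both realizations are irreducible, the mutations compose to conjugation by the universal $R$-matrix, whose reduced part satisfies
\[
(\iota\ox\iota')(\oR)=r\cdot\prod_{k=1}^{T}g_{d_k}(X^{c_k})^{\pm1}.
\]
Here $g_d$ is the quantum dilogarithm, the $X^{c_k}$ are monomials, and $r$ is central. The second and third main results of \cite{Ip1} give explicit formulas of this kind when $\iota=\iota'$ is the embedding constructed there.

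In finite type one can mutate along a reduced word of the longest element. In affine type the same process never ends, and the usual product formula for $\oR$ has infinitely many real and imaginary factors. A different mechanism is needed.

\subsection{A normal form for cluster realizations}

Our \textbf{second main result} (Theorem \ref{thm:normal}) supplies this mechanism. If $\g$ is not of finite type and has a cluster realization, then $\g$ is affine. After a braid twist and mutations, the quiver consists of three parts: the quiver of a reduced word of a dominant translation, extra nodes attached to it, and nodes not attached to it. Since translations commute, the first parts of two such quivers can be exchanged. The main work is to follow the extra nodes through the exchange.

\subsection{Earlier work and scope}

Inoue, Lam and Pylyavskyy \cite{ILP} expressed the geometric $R$-matrix for symmetric powers in type $A_n^{(1)}$ by mutations and quantized it. Birational $R$-matrices for other specific families appear in \cite{KNO,Fr}. The recent preprint \cite{QC} constructs affine intertwiners of finite-dimensional modules from cluster data. We know of no earlier statement for arbitrary realizations.

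Several ingredients are borrowed. The conjugation in Lemma \ref{lem:pass} is the one used in \cite[Section 11]{Ip1}. Our extra nodes are modelled on the flavor nodes of the Coulomb branch quivers in \cite{SS2}. Translations enter in the way they do for centers of Hecke algebras \cite{Ro,MR}, and we use the theorem of Marquis and Raum. We also rely on Qin's freezing theorem \cite{Qi}.

We do not classify the affine realizations, and we give examples only in some classical affine types (Example \ref{ex:osc}). For reducible affine realizations we prove that the mutation sequence exists, but not the product formula.

\subsection{Outline of the paper}

Sections \ref{sec:def} and \ref{sec:tori} collect facts on quantum groups and quantum cluster tori. Section \ref{sec:real} introduces cluster realizations, their braid twists and their amalgamations. The normal form is proved in Section \ref{sec:normal}. Section \ref{sec:R} contains the main theorem, whose proof in affine type is completed in Section \ref{sec:proof}.

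\section{Notations and definitions of $\cU_q(\g)$}\label{sec:def}

\subsection{Generators and the universal $R$-matrix}

Let $(a_{ij})_{i,j\in I}$ be an indecomposable symmetrizable generalized Cartan matrix, with $(\alpha_i,\alpha_j)=d_ia_{ij}$ and $d_i\in\Q_{>0}$. Let $Q$ be the root lattice, $W$ the Weyl group, $\La_i$ the fundamental weights, and $\varrho=\sum\La_i$. We work over $\bigcup_n\Q(q^{1/n})$ and put $q_i=q^{d_i}$. The sign $\doteq$ means equality up to a nonzero scalar.

As in \cite{Ip1}, $\cU=\cU_q(\g)$ has rescaled generators $e_i,f_i$ of weights $\pm\alpha_i$ and commuting invertible generators $K_i$. They satisfy the Serre relations and
\[
K_iu=q^{(\alpha_i,|u|)}uK_i,\qquad [e_i,f_j]=\delta_{ij}(q_i-q_i^{-1})(K_i^{-1}-K_i),
\]
where $|u|$ is the weight of $u$. The coproduct is
\[
\Delta e_i=1\ox e_i+e_i\ox K_i,\qquad \Delta f_i=f_i\ox1+K_i^{-1}\ox f_i,\qquad\Delta K_i=K_i\ox K_i.
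\]
The reduced $R$-matrix $\oR\in1+\prod_{\beta>0}\cU^+_\beta\ox\cU^-_{-\beta}$ satisfies
\begin{equation}\label{eq:R}
\Ad\oR(\Delta e_i)=1\ox e_i+e_i\ox K_i^{-1},\qquad \Ad\oR(\Delta f_i)=f_i\ox1+K_i\ox f_i.
\end{equation}

We normalize Lusztig's automorphisms as in \cite{Ip1}: $T_ie_i=q_if_iK_i^{-1}$, $T_if_i=q_ie_iK_i$, and for $x\in\{e,f\}$, $j\ne i$, $a=-a_{ij}$,
\begin{equation}\label{eq:T}
T_ix_j=A_1\cdots A_a(x_j),\qquad A_r(y)=\frac{q_i^{r-a/2}yx_i-q_i^{a/2-r}x_iy}{q_i^r-q_i^{-r}}.
\end{equation}
The inverse $S_i=T_i^{-1}$ is obtained by reversing all products and inverting $K_i$. With $g_d(x)=\prod_{r\ge0}(1+q^{d(2r+1)}x)$ one has \cite{Lu}
\begin{equation}\label{eq:DT}
\Delta\circ T_i=\Ad\big(g_{d_i}(e_i\ox f_i)^{-1}\big)\circ(T_i\ox T_i)\circ\Delta.
\end{equation}

When $W$ is an affine Coxeter group we fix a special node $0$. A translation $t$ is \emph{dominant} if $s_it>t$ for all $i\ne0$. Dominant translations commute and their lengths add. In affine type $\delta$ is the primitive imaginary root, and a weight is \emph{imaginary} if it lies in $\Q\delta$.

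\subsection{Quantum minors}

For weight vectors $x,y$ of an integrable highest weight module $V(\La)$, let $D(x,y)\in\cU^+$ be the quantum minor, dual to the functional $u\mapsto(ux,y)$. We write weights in place of extremal vectors, and put $D_{w,\La}=D(w\La,\La)$. For a reduced word $(i_1,\dots,i_L)$ of $w$, put
\[
w_s=s_{i_1}\cdots s_{i_s},\qquad E_s=S_{i_1}\cdots S_{i_{s-1}}e_{i_s},\qquad D_s=D_{w_s,\La_{i_s}}.
\]
The $E_s$ generate $\cU^+(w)$, and the $D_s$ are its \emph{flag minors}. Let $s^-$ be the previous occurrence of the letter $i_s$. We use the following standard facts \cite{GLS,Ki,GY}, in which $c,c'$ denote nonzero scalars.

\begin{itemize}
\item[(Q1)] $D_{w,\La}\in\cU^+(w)$ and $D_{w,\La}D_{w,\La'}\doteq D_{w,\La+\La'}$. For $u\in\cU^+(w)$ we have $D_{w,\La}u=q^{(\La+w\La,|u|)}uD_{w,\La}$.
\item[(Q2)] $D_s\doteq E_s$ if $s^-$ does not exist. Otherwise $D_{s^-}E_s=cD_s+C_s$ with $C_s\in\cU^+(w_{s-1})$. By (Q1), the two summands are eigenvectors of conjugation by $D_{s^-}$ with distinct eigenvalues. Hence $D_s$ lies in the ideal of $\cU^+(w)$ generated by $D_{s^-}$.
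\item[(Q3)] $S_iD_{v,\La}\doteq D(s_iv\La,s_i\La)$ if $s_iv>v$.
\item[(Q4)] $[f_i,D(x,y)]=cK_iD(x,f_iy)+c'K_i^{-1}D(e_ix,y)$.
\item[(Q5)] If $ws_i>w$, then
\[
D_{w,\La_i}D(ws_i\La_i,s_i\La_i)=c\,D(w\La_i,s_i\La_i)D_{ws_i,\La_i}+c'\prod_{k\ne i}D_{w,\La_k}^{-a_{ki}}.
\]
\end{itemize}

Let $\cU^-(w)$, $D^-_{w,\La}$, $D_s^-$ be the images of these objects under the anti-automorphism that exchanges $e_i,f_i$ and fixes $K_i$. The root vectors of $\cU^-(w)$ are formed with the $T_i$, and
\begin{equation}\label{eq:coideal}
\Delta\,\cU^-(w)\subset\cU\ox\cU^-(w).
\end{equation}

Now let $\g$ be affine, $t$ a dominant translation, and $v=t^{-1}$. By the affine PBW theorem and its convexity relations \cite{BN}, the algebra $\cU^-_{>v}=\cU^-\cap T_v\cU^-$ is generated by real root vectors and by pairwise commuting imaginary root vectors. Also $\cU^-$ is an iterated Ore extension of it by the root vectors of $\cU^-(v)$, with locally nilpotent derivations. Deleting these derivations \cite{Ca} gives the following.

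\begin{itemize}
\item[(Q6)] There is a localization $\widetilde\cU$ of $\cU^-$, to which every homomorphism into a skew field extends if it kills no flag minor $D_s^-$ of $\cU^-(v)$. It is generated by the $(D_s^-)^{\pm1}$ and the image of a weight-preserving homomorphism $\theta:\cU^-_{>v}\to\widetilde\cU$. For $a$ of weight $\beta$, the element $\theta(a)$ $q$-commutes with the $D_s^-$ as $K_\beta^{\pm1}$ does, with a fixed sign. For a dominant translation $t'$, the algebra $\cU^-((tt')^{-1})$ lies in the subalgebra generated by the $(D_s^-)^{\pm1}$ and the $\theta$-images of real root vectors.
\end{itemize}

\section{Quantum cluster tori}\label{sec:tori}

\subsection{Seeds and cluster monomials}

Let $V$ be a finite-dimensional $\Q$-vector space with a skew form $\om$. The quantum torus algebra $\cT(V)$ has a basis $X^v$, $v\in V$, with $X^uX^v=q^{\om(u,v)}X^{u+v}$. The \emph{exponents} of an element are the $v$ that occur in it.

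A \emph{seed} is a linearly independent set $\Xi\subset V$, the mutable nodes, with multipliers $d_\xi>0$ such that $\om(\Xi,\xi)\subset d_\xi\Z$ for all $\xi\in\Xi$. Its torus is spanned by the $X^v$ with $\om(v,\xi)\in d_\xi\Z$ for all $\xi$. The \emph{mutation} at $\xi$ with sign $\epsilon=\pm1$ replaces the vectors by
\begin{equation}\label{eq:mut}
\xi\mapsto-\xi,\qquad\eta\mapsto\eta+\max\big(0,\epsilon\,\om(\eta,\xi)/d_\xi\big)\xi\quad(\eta\ne\xi).
\end{equation}
It identifies the monomial $X^v$ of the new seed with $\Ad\big(g_{d_\xi}(X^{\epsilon\xi})^{-\epsilon}\big)X^v$. The two signs give results that differ by an isometry of $V$, and we use $\epsilon=1$ unless we say otherwise. A \emph{cluster transformation} is a composite of mutations and of isometries that match seeds and multipliers.

A vector $v$ is \emph{optimized} if $\om(v,\xi)\in d_\xi\N$ for all $\xi\in\Xi$. A \emph{cluster monomial} is an element which in some seed equals $X^v$ with $v$ optimized. An element is \emph{universally Laurent} if it lies in the torus of every seed. We need five facts.

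\begin{itemize}
\item[(C1)] Cluster monomials are universally Laurent \cite{BZ}.
\item[(C2)] In each seed, a cluster monomial $s$ has exponents $\deg s$ and $\codeg s$ with coefficient $1$, and all its exponents lie in $(\deg s+\N\Xi)\cap(\codeg s-\N\Xi)$. It is determined by $\deg s$. Under mutation, $\deg s$ and $-\codeg s$ change as $\eta$ does in \eqref{eq:mut} \cite{GHKK,Tr}.
\item[(C3)] For $Z\subset\Xi$, the \emph{leading part} of $s$ along $Z$ is the sum of its terms with exponents in $\deg s+\N(\Xi\setminus Z)$. It is a cluster monomial for the seed $\Xi\setminus Z$ \cite[Theorem 5.11]{Qi}. Passing to $(-\om,-\Xi)$ gives the same for the \emph{trailing part}, defined with $\codeg s$. In particular, if $\om(\deg s,\xi)=-md_\xi<0$, the exponents of $s$ in $\deg s+\Z\xi$ are the $\deg s+k\xi$ with $0\le k\le m$.
\item[(C4)] If $v$ is an exponent of a universally Laurent element and $\om(v,\xi)<0$, then $v+\Z\xi$ contains a second exponent. So a universally Laurent monomial is optimized.
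\item[(C5)] Let $\nu_\xi(s)$ be the minimum of $\om(v,\xi)$ over the exponents $v$ of $s$. The valuation $\nu_\xi$ is unchanged by mutations at the other nodes.
\end{itemize}

The cited results apply after enlarging $V$ so that $\om$ is nondegenerate. Facts (C4) and (C5) follow directly from the definition of mutation.

\begin{Lem}\label{lem:extreme}
Let $u$ be optimized, and grade the torus by $\om(u,\cdot)$. The lowest component of a cluster monomial becomes a monomial after mutations at nodes orthogonal to $u$, and so does the highest component. Pairwise $q$-commuting cluster monomials are monomials in a common seed.
\end{Lem}
\begin{proof}
These components are the leading and trailing parts along $\{\xi:\om(u,\xi)>0\}$, so (C3) applies. Suppose that $s$ $q$-commutes with optimized monomials $X^{u_1},\dots,X^{u_m}$. Then $s$ is homogeneous for $u=\sum u_k$, and mutations at nodes orthogonal to $u$ fix every $X^{u_k}$. The last claim follows by induction.
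\end{proof}

\begin{Lem}\label{lem:rank}
Let $\F$ be a commutative field containing the scalars. Suppose that nonzero elements $y_1,\dots,y_m$ of $\Frac(\cT(V)\ox\F)$ satisfy $y_ry_s=q^{2c_{rs}}y_sy_r$ with $(c_{rs})$ invertible. Then $m\le\dim V$. If $m=\dim V$, their centralizer is $\F$.
\end{Lem}
\begin{proof}
Order $V$ totally and expand in Malcev--Neumann series. The lowest exponents of the $y_r$ have Gram matrix $(c_{rs})$, so they are independent. If they form a basis, every nonzero element of the centralizer has lowest exponent $0$. Subtracting its constant term must therefore give zero.
\end{proof}

\subsection{Feigin seeds}

Let $\bi=(i_1,\dots,i_L)$ be a reduced word of $w$. The space $V_\bi$ has a basis of \emph{letters} $x_s$, of color $i_s$ and weight $|x_s|=-\alpha_{i_s}$, with
\begin{equation}\label{eq:letters}
\om(x_r,x_s)=-\tfrac12(\alpha_{i_r},\alpha_{i_s})\qquad(r<s).
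\end{equation}
The seed $\Xi_\bi$ consists of the vectors $x_s-x_{s^-}$, with multipliers $d_{i_s}$. It is a basis of the weight zero subspace. Feigin's homomorphism $\phi_\bi:\cU^-\to\cT(V_\bi)$ sends $f_i$ to the cluster monomial $\sum_{i_s=i}X^{x_s}$.

For a weight $\lambda$ put $p(\lambda)=\sum_s\langle s_{i_{s-1}}\cdots s_{i_1}\lambda,\alpha_{i_s}^\vee\rangle x_s$. Telescoping gives
\begin{equation}\label{eq:p}
|p(\lambda)|=w^{-1}\lambda-\lambda,\qquad\om(p(\lambda),v)=\tfrac12(\lambda+w^{-1}\lambda,|v|)\quad(v\in V_\bi).
\end{equation}
The same computation shows that a vector $v$ in the radical of $V_\bi$ equals $p(\lambda)$, where $\lambda=-|v|/2$ and $w^{-1}\lambda=-\lambda$. So the radical has dimension at most $|I|$, and it vanishes if $w$ is a translation.

For dominant $\La$ we have \cite{Be}
\begin{equation}\label{eq:Ber}
\phi_\bi(D^-_{w^{-1},\La})\doteq X^{p(\La)}.
\end{equation}
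The Feigin homomorphisms of two reduced words of $w$ are related by a weight-preserving cluster transformation. This is a statement about a single braid move of finite rank two; see \cite[Section 7]{Ip1} and \cite{GS}.

\begin{Lem}\label{lem:row}
Let $x_1,\dots,x_m$ be linearly independent, with $\om(x_r,x_s)=-d<0$ for $r<s$. Suppose that a cluster monomial has exactly these exponents. Then its coefficients are $1$, its degree is $x_1$, and each $x_{r+1}-x_r$ belongs to $\Xi$ with multiplier $d$.
\end{Lem}
\begin{proof}
Let $m>1$ and let $x_a$ be the degree. It is not optimized, so $\om(x_a,\xi)<0$ for some $\xi\in\Xi$. By (C3), $\xi=x_b-x_a$ with $b>a$ and $d_\xi=d$. If $a<c<b$, then $\om(x_c,\xi)=-2d$, which contradicts (C4). So $b=a+1$, and the other exponents are orthogonal to $\xi$. Mutation at $\xi$ deletes the term $X^{x_b}$ and keeps the others. Apply induction and mutate back.
\end{proof}

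\section{Cluster realizations and their amalgamation}\label{sec:real}

\subsection{Definition and examples}

\begin{Def}\label{def:real}
A \emph{cluster realization} is a homomorphism $\iota$ from $\cU$ to the torus of a seed $\Xi\subset V$, with the following properties. We often omit $\iota$ from the notation.
\begin{itemize}
\item[(a)] The $e_i,f_i$ are cluster monomials, and $K_i=X^{\ka_i}$.
\item[(b)] The vectors $\deg f_i$ are the frozen nodes of the quiver: they complete $\Xi$ to a basis of $V$, and $\om(\deg f_i,\Xi)\subset d_i\Z$.
\item[(c)] The linear weight map given by $|\Xi|=0$ and $|\deg f_i|=-\alpha_i$ satisfies $|\deg e_i|=\alpha_i$ and $\om(\ka_i,v)=\frac12(\alpha_i,|v|)$.
\end{itemize}
It is \emph{irreducible} if every element of $\cT(V)$ that commutes with $\iota(\cU)$ is central.
\end{Def}

We extend $\alpha_i\mapsto\ka_i$ linearly to $\beta\mapsto\ka_\beta$. Each $\ka_i$ has weight zero and is orthogonal to $\Xi$. The basic example is the embedding of \cite{Ip1}, whose generators are cluster monomials \cite{GS}. Other quivers realizing quantum groups of finite type appear in \cite{Ip2}.

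\begin{Ex}\label{ex:osc}
The $q$-oscillator homomorphisms \cite{Ha} give affine examples. Let $V$ have basis $z,u_1,y_1,\dots,u_n,y_n$, where the only nonzero pairings are $\om(u_k,y_k)=1$. Let $\Xi=\{y_k\}$ with multipliers $1$. Put $a_k=X^{u_k}$ and $a_k^*=X^{-u_k-y_k/2}+X^{-u_k+y_k/2}$. For $l,m\in\{1,2\}$ and $0<i<n$ set
\[
e_0=X^za_1^l,\quad f_0=X^{-z}(a_1^*)^l,\quad e_i=a_i^*a_{i+1},\quad f_i=a_ia_{i+1}^*,\quad e_n=(a_n^*)^m,\quad f_n=a_n^m.
\]
Take $\ka_0=-ly_1/2$, $\ka_i=(y_i-y_{i+1})/2$, $\ka_n=my_n/2$, and $(d_0,d_i,d_n)=(l^2/2,1,m^2/2)$. For $(l,m)=(1,1),(1,2),(2,2)$ we get cluster realizations of types $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$, $C_n^{(1)}$. They are irreducible. Indeed, an element commuting with all $K_i$ involves no $u_k$, and if it also commutes with all $f_i$ it involves no $y_k$.
\end{Ex}

\subsection{Braid twists}

\begin{Lem}\label{lem:local}
Take a seed in which $f_i=X^u$, and grade the torus by $\om(u,\cdot)$. Then
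\[
e_i=X^{-\ka_i-u}+(\text{degree }0)+X^{\ka_i-u}.
\]
For $j\ne i$, the element $e_j$ has degree $0$. The degrees of $f_j$ are among the numbers $d_i(k+a_{ij}/2)$ with $0\le k\le-a_{ij}$, and both extreme values occur. The same holds after exchanging $e$ with $f$ and $\ka_i$ with $-\ka_i$. In every seed,
\begin{equation}\label{eq:deg}
\deg e_i=-\ka_i-\codeg f_i,\qquad\deg f_i=\ka_i-\codeg e_i.
\end{equation}
\end{Lem}
\begin{proof}
The commutator with $f_i$ determines all components of nonzero degree, which gives the claims on $e_i$ and $e_j$. The Serre relation gives the possible degrees of $f_j$. Since $[e_i,f_j]=0$, the highest component of $f_j$ commutes with $X^{\ka_i-u}$ and the lowest with $X^{-\ka_i-u}$. This forces the extreme values. Formula \eqref{eq:deg} holds in the present seed, hence in all seeds by (C2).
\end{proof}

\begin{Prop}\label{prop:twist}
If $\iota$ is a cluster realization, so are $\iota T_i$ and $\iota S_i$, on the same seed. The image of a flag minor of $\cU^\pm(w)$ is a scalar multiple, possibly zero, of a cluster monomial.
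\end{Prop}
\begin{proof}
Let $f_i=X^u$. The operator $A_r$ of \eqref{eq:T} sends a monomial $X^v$ of degree $d_i(k+a_{ij}/2)$ to
\[
\frac{q_i^{r-k}-q_i^{k-r}}{q_i^r-q_i^{-r}}\,X^{v+u}.
\]
So $T_if_j$ is the lowest component of $f_j$, with its exponents shifted by $-a_{ij}u$. It is a monomial in some seed by Lemma \ref{lem:extreme}. It is also universally Laurent, so it is a cluster monomial. The same applies to $e_j$, and
\begin{equation}\label{eq:degT}
\deg T_ix_j=\deg x_j-a_{ij}\deg x_i\quad\text{when $x_i$ is a monomial, }x\in\{e,f\}.
\end{equation}
For $S_i$ we use highest components and codegrees. The elements $T_i^{\pm1}e_i$ and $T_i^{\pm1}f_i$ are shifts of generators by $\pm\ka_i$. The integrality in (b) is invariant under mutation, and it passes to the twists by \eqref{eq:deg}, \eqref{eq:degT} and $d_ia_{ij}=d_ja_{ji}$. The new weight map is $s_i|\cdot|$.

It follows that all root vectors are cluster monomials. For flag minors we use induction. If $\iota(D_{s^-})=0$, then $\iota(D_s)=0$ by (Q2). Otherwise make $\iota(D_{s^-})$ a monomial. By (Q2), $\iota(E_s)$ has at most two components in the associated grading, and $\iota(D_s)$ is a monomial times one of them. Lemma \ref{lem:extreme} applies again.
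\end{proof}

\subsection{Amalgamation}

For two cluster realizations $\iota,\iota'$, the \emph{amalgamation} $\Xi*\Xi'\subset V\oplus V'$ consists of $\Xi$, $\Xi'$ and the vectors
\[
m_i=(\deg\iota(e_i),\deg\iota'(f_i))
\]
with multipliers $d_i$. By (C2), this construction commutes with mutations in $\Xi$ and $\Xi'$. Condition (b) and Lemma \ref{lem:local} show that it is a seed.

\begin{Prop}\label{prop:amal}
The map $\iota*\iota'=(\iota\ox\iota')\Delta$ is a cluster realization on $\Xi*\Xi'$. There is a sequence of mutations taking $\Xi*\Xi'$ to the amalgamation of $\iota T_i$ and $\iota'T_i$. It acts by $\Ad\big(g_{d_i}(e_i\ox f_i)^{-1}\big)$, and so identifies $\iota T_i*\iota'T_i$ with $(\iota*\iota')T_i$.
\end{Prop}
\begin{proof}
Make $\iota(f_i)=X^u$ and $\iota'(f_i)=X^{u'}$. Then $\Delta f_i$ maps to $X^u+X^{u+m_i}$, which becomes $X^u$ after mutation at $m_i$. We have $\om(\xi,m_i)=\om(u,\xi)\ge0$ for $\xi\in\Xi$, and $\om(\xi,m_i)\le0$ for $\xi\in\Xi'$. Lemma \ref{lem:local} gives $\om(m_j,m_i)=\om(u,m_j)=0$ for $j\ne i$. So after the mutation $u$ pairs to $d_i$ with $-m_i$ and to $0$ with all other nodes, and it is optimized. The case of $e_i$ is symmetric, and (b), (c) follow.

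Now make $\iota(e_i)$ and $\iota'(f_i)$ monomials, and mutate at $m_i$. This fixes $\Xi\cup\Xi'$, and by Lemma \ref{lem:local} it sends each $m_j$ to $m_j-a_{ij}m_i$. By \eqref{eq:deg} and \eqref{eq:degT}, these are the vectors $m_j$ of the twisted pair. Undo the preparatory mutations and use \eqref{eq:DT}.
\end{proof}

\section{A normal form for cluster realizations}\label{sec:normal}

In this section $W$ is infinite. Let $\cI(\iota)$ be the set of $w\in W$ with $\iota(D_{w,\La_k})\ne0$ for all $k$. We will see that its elements have length at most $\dim V+|I|$. Let $L(\iota)\ge1$ be the largest length. We call $\iota$ \emph{stable} if $L(\iota S_{j_1}\cdots S_{j_m})\le L(\iota)$ for all sequences $j_1,\dots,j_m$.

\begin{Thm}\label{thm:normal}
Suppose that $\g$ is not of finite type and has a cluster realization. Then $\g$ is affine, and any two cluster realizations become stable after a common twist by the $S_i$.

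For a stable $\iota$ there are a reduced word $\bt$ of a dominant translation $t\ne1$, and a seed with
\[
V=V_\bt\oplus N,\qquad\Xi=\Xi_\bt\sqcup Z\sqcup\Xi_N.
\]
Here $N=V_\bt^\perp$ has imaginary weights and contains $\Xi_N$. Writing $v=v_\bt+v_N$ and $h(v)=-(\varrho,|v_N|)$, we have:
\begin{itemize}
\item[(1)] The leading part of $\iota(f_i)$ along $Z$ is $\phi_\bt(f_i)$.
\item[(2)] Every $\zeta\in Z$ has $h(\zeta)>0$, and $\om(x_s,\zeta)<0$ for some letter $x_s$.
\item[(3)] $\iota=\phi_\bt$ on $\cU^-((tt')^{-1})$ for every dominant translation $t'$.
\item[(4)] $\iota(\cU)\subset\cT(V_\bt)\ox B$ for a commutative subalgebra $B\subset\cT(N)$, and $\ka_\delta=0$.
\end{itemize}
\end{Thm}

\subsection{Letters from flag minors}\label{sub:letters}

Let $w\in\cI(\iota)$ and fix a reduced word of length $L$. By (Q2), no flag minor is killed. By Proposition \ref{prop:twist} and Lemma \ref{lem:extreme}, there is a seed in which
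\[
\iota(D_{w_s,\La})\doteq X^{\bd_s(\La)}
\]
for all $s$ and all dominant $\La$. Extend $\bd_s$ linearly, so that $\bd_s(\lambda)$ depends only on the numbers $\langle\lambda,\alpha_k^\vee\rangle$. Put $\bd=\bd_L$. For $i=i_s$ define
\[
\hat x_s=\bd_{s-1}(s_i\La_i)-\bd_s(\La_i),\qquad x_s=\hat x_s+\ka_i.
\]
These vectors have weight $-\alpha_i$. By (Q1), both families satisfy \eqref{eq:letters}, so $L\le\dim V+|I|$. The $\hat x_s$ are triangular in the exponents of the flag minors. Hence the commutation matrix of the flag minors is congruent to the matrix \eqref{eq:letters}. This computation uses only (Q1), so it holds for every reduced word. In particular that commutation matrix is invertible for translations.

The relation $\bd_s(\La)=\bd_{s-1}(s_i\La)-\langle\La,\alpha_i^\vee\rangle\hat x_s$ and (Q1) give
\begin{equation}\label{eq:d}
\bd(\La)\equiv p(w\La)\mod\sum_i\Q\ka_i,\qquad\om(\bd(\La),x_s)=-(\La,\alpha_{i_s}).
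\end{equation}
Start from $D(\La_i,s_i\La_i)=0$ and apply (Q5) at each occurrence of $i$. This gives
\begin{equation}\label{eq:ansatz}
K_i\,D(w\La_i,s_i\La_i)\,D_{w,\La_i}^{-1}=\sum_{i_s=i}c_sX^{x_s},\qquad c_s\ne0.
\end{equation}

\subsection{Longest elements are translations}

Stable twists exist because $L$ is bounded.

\begin{Lem}\label{lem:moves}
Let $\iota$ be stable, and let $w\in\cI(\iota)$ have length $L=L(\iota)$.
\begin{itemize}
\item[(a)] If $s_iw>w$, then $s_iws_i$ has length $L$ and lies in $\cI(\iota)$.
\item[(b)] If $ws_i>w$ and $s_iws_i$ has length $L$, then $\iota S_i(D_{s_iws_i,\La})\doteq X^{\bd(s_i\La)}$. Hence $s_iws_i\in\cI(\iota S_i)$, and $\iota S_i$ is stable.
\end{itemize}
\end{Lem}
\begin{proof}
(a) Let $v=s_iw$ and $k\ne i$. By (Q4), $D_{w,\La_k}$ lies in the ideal of $\cU$ generated by $D_{v,\La_k}$, so $\iota(D_{v,\La_k})\ne0$. Apply (Q5) to the shorter of $v$ and $vs_i$. The last product is not killed, so one of $v,vs_i$ lies in $\cI(\iota)$. Since $v$ has length $L+1$, it is $vs_i$.

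(b) We have $ws_i\notin\cI(\iota)$, and $D_{ws_i,\La_k}=D_{w,\La_k}$ for $k\ne i$. Hence $\iota(D_{ws_i,\La_i})=0$. Then (Q5) gives $\iota D(ws_i\La_i,s_i\La_i)\doteq X^{\bd(s_i\La_i)}$. Now apply (Q3) with $v=s_iws_i$.
\end{proof}

Marquis and Raum \cite{MR} prove the following. Let $W$ be an infinite irreducible Coxeter group and let $w\ne1$. If $W$ is affine, assume that $w$ is not a translation. Then some infinite sequence of successive conjugates of $w$ by simple reflections has non-decreasing lengths that tend to infinity.

Suppose that $s_iws_i\ne w$ and $\ell(s_iws_i)\ge\ell(w)$. Then either $s_iw>w$, or $s_iw<w<ws_i$ and the length is preserved. So Lemma \ref{lem:moves} applies at each step of such a sequence, and it keeps the length equal to $L$. Therefore $W$ is an affine Coxeter group and $w$ is a translation. This means that $\g$ is affine, or hyperbolic of rank two.

Iterating (a) gives $uwu^{-1}\in\cI(\iota)$ whenever $\ell(uw)=\ell(u)+\ell(w)$. This equality holds if the alcove of $u^{-1}$ lies deep in a Weyl chamber whose closure contains the negative of the translation vector. Such $u$ occur with every linear part. So $\cI(\iota)$ contains the whole conjugacy class of $w$, including a dominant translation $t$.

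For each $i$ the class contains an element $w$ with $ws_i>w$. By (b), every $\iota S_i$ is stable. Given two realizations, we can therefore twist both until the first is stable, and continue until the second is.

\subsection{The Feigin part of the seed}\label{sub:face}

Use the seed of Section \ref{sub:letters} for a reduced word $\bt$ of $t$. The word begins with $0$ and contains every color. The letters $x_s$ have a nondegenerate Gram matrix, so they span a copy of $V_\bt$. Grade the torus by $\om(\bd(\varrho),\cdot)$, and let $Z$ be the set of nodes of positive degree.

Let $i\ne0$. By (Q4), $f_i$ commutes with $D_{t,\La_k}$ for $k\ne i$, and
\[
[f_i,D_{t,\La_i}]\doteq K_iD(t\La_i,s_i\La_i).
\]
By \eqref{eq:ansatz} and \eqref{eq:d}, the exponents of $f_i$ of nonzero degree are exactly the letters of color $i$, and they have degree $-d_i$. So they are the exponents of the leading part along $Z$. By (C3) and Lemma \ref{lem:row}, this leading part is $\phi_\bt(f_i)$.

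Let $i=0$. By (Q3) and Proposition \ref{prop:twist}, the homogeneous element \eqref{eq:ansatz} is a multiple of a cluster monomial for $\Xi\setminus Z$. By Lemma \ref{lem:row}, this cluster monomial is $\phi_\bt(f_0)$ and its $\deg$ is $x_1$. Since $e_0=X^{\bd_1(\La_0)}$, formula \eqref{eq:deg} gives $\deg f_0=x_1$. So the leading part of $f_0$ is $\phi_\bt(f_0)$ by (C2).

This proves (1), and Lemma \ref{lem:row} gives $\Xi_\bt\subset\Xi\setminus Z$. We also record the \emph{width} of $f_i$, the difference between its highest and lowest degrees. It is at most $d_i$ for $i\ne0$. For $i=0$ it equals $(\varrho-t\varrho,\alpha_0)>0$ by \eqref{eq:deg}, so $Z\ne\emptyset$.

All coefficients of $p(t\varrho)$ are negative. By \eqref{eq:d}, each $\zeta\in Z$ therefore has $\om(x_s,\zeta)<0$ for some $s$. By (C4), the degree of $\zeta$ is at most the width of $f_{i_s}$.

Let $\xi\in\Xi$ lie outside $Z\cup\Xi_\bt$. If $\om(x_s,\xi)<0$, then (C4), applied to $\phi_\bt(f_{i_s})$, would put $\xi$ in the span of $\Xi_\bt$. So $\om(x_s,\xi)\ge0$ for all $s$. Since $\xi$ has degree zero, all these pairings vanish, and $\xi\in N:=V_\bt^\perp$.

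\subsection{The remaining weights are imaginary}

Let $u$ be a dominant translation. Since $\ell(tu)=\ell(t)+\ell(u)$, Lemma \ref{lem:moves}(b) applies along a reduced word of $u$. It gives a stable twist in which $D_{t,\La}$ maps to a multiple of $X^{\bd(u\La)}$.

For this twist, the seed of Section \ref{sub:face} is reached by mutating only at nodes orthogonal to $\bd(u\varrho)$. The bound by the widths then shows that, for $\zeta\in Z$,
\[
0\le\om(\bd(u\varrho),\zeta)=\tfrac12\big(u\varrho,(1+t^{-1})|\zeta_\bt|\big)\le C,
\]
where $C$ does not depend on $u$. For $u=1$ the middle term is positive, so $|\zeta_\bt|\ne0$.

In the hyperbolic case of rank two, take $u=t^n$. The eigenlines of $t$ are irrational, so the middle term is unbounded. Hence $\g$ is affine.

In the affine case, replace $u$ by $u^n$. The middle term is an affine function of $n$, whose slope is proportional to the pairing of $|\zeta_\bt|$ with the translation vector of $u$. All these slopes vanish, so $|\zeta_\bt|$ is imaginary. Since $|\zeta|=0$, we get
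\[
h(\zeta)=(\varrho,|\zeta_\bt|)=\om(\bd(\varrho),\zeta)>0.
\]
This proves (2). The space $N$ is spanned by $\Xi_N$ and the $\zeta_N$, so its weights are imaginary.

\subsection{Commutativity of the coefficients}

For $y\in\cU^-$, the exponents of $\iota(y)$ have $h\ge0$, and the part with $h=0$ is $\phi_\bt(y)$. Let $v=t^{-1}$. By \eqref{eq:Ber} and Proposition \ref{prop:twist}, $\iota(D^-_{v,\La_k})$ is a multiple of a cluster monomial whose $\deg$ is $p(\La_k)$. By \eqref{eq:p}, this vector is positive on $Z$ and orthogonal to the other nodes. So that cluster monomial is $X^{p(\La_k)}$.

Every flag minor $\iota(D_s^-)$ of $\cU^-(v)$ $q$-commutes with this monomial, so $h$ is constant on its exponents. We have $\phi_\bt(D_s^-)\ne0$ by \eqref{eq:Ber} and (Q2). Hence $\iota(D_s^-)=\phi_\bt(D_s^-)$.

Now use (Q6). For $a$ of weight $\beta$, the element $K_\beta^{\mp1}\iota\theta(a)$ lies in $\Frac\cT(V_\bt)\ox\cT(N)$ and commutes with the flag minors. By Lemma \ref{lem:rank} it lies in $\cT(N)$, so it vanishes unless $\beta$ is imaginary. Thus $\iota\theta$ kills all real root vectors. It follows that $\iota$ maps $\cU^-((tt')^{-1})$ into $\Frac\cT(V_\bt)$, which proves (3).

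By \eqref{eq:p}, $\ka_i=\frac12p(\alpha_i)+n_i$ with $n_i$ in the radical of $V$. Let $B\subset\cT(N)$ be generated by the $X^{\pm n_i}$ and the $\iota\theta$-images of the imaginary root vectors. It is commutative and graded by weight. By (Q6), $\cT(V_\bt)\ox B$ contains all $f_i$ and $K_i^{\pm1}$, hence all $[e_i,D_s^-]$. By Lemma \ref{lem:rank}, $e_i$ lies in $\cT(V_\bt)\ox B+\cT(N)$. Its weight is not imaginary, so it lies in $\cT(V_\bt)\ox B$.

Finally, $\cU$ contains Heisenberg generators with $[h_m,h_n]\doteq\delta_{m,-n}(K_\delta^m-K_\delta^{-m})$ for infinitely many $m$ \cite{Da}. If $\ka_\delta\ne0$, their images generate Weyl algebras of every rank over the field of fractions of the center. This is impossible in a quantum torus of finite rank, which has finite Gelfand--Kirillov dimension. This proves (4) and Theorem \ref{thm:normal}. \qed

\section{Factorization of the $R$-matrix}\label{sec:R}

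Let $\iota,\iota'$ be cluster realizations. Conjugation by the Cartan part of the $R$-matrix, followed by the flip, is the monomial transformation given by the isometry
\[
\sK:V\oplus V'\to V'\oplus V,\qquad(u,v)\mapsto(v+\ka'_{|u|},\ u+\ka_{|v|}).
\]
Fix a total group order on $V\oplus V'$ for which $\Xi*\Xi'$ is positive. Let $\widehat\cT$ be the associated Malcev--Neumann skew field. The image of $\oR$, also written $\oR$, is a power series in the $X^\xi$ with $\xi\in\Xi*\Xi'$, so it lies in $\widehat\cT$. By \eqref{eq:R}, the map
\[
\Theta=\Ad(\oR^{-1})\circ\sK^{-1}
\]
satisfies $\Theta\circ(\iota'*\iota)=\iota*\iota'$.

\begin{Thm}\label{thm:main}
Let $\g$ be a symmetrizable Kac--Moody algebra with connected Dynkin diagram, and let $\iota,\iota'$ be any two cluster realizations of $\cU_q(\g)$.
\begin{itemize}
\item[(1)] There is a cluster transformation $\mu$ from $\Xi'*\Xi$ to $\Xi*\Xi'$ such that $\mu\circ(\iota'*\iota)=\iota*\iota'$.
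\item[(2)] Suppose that $\g$ is of finite type, or that $\iota,\iota'$ are irreducible. Then one can take $\mu=\Theta$, and
\[
\oR=r\cdot\prod_{k=1}^Tg_{d_k}(X^{c_k})^{\epsilon_k}
\]
for finitely many $c_k>0$, multipliers $d_k$ and signs $\epsilon_k$, with $r$ central in $\widehat\cT$. In finite type $r=1$.
\end{itemize}
\end{Thm}

\begin{proof}[Proof in finite type]
Apply Proposition \ref{prop:amal} along a reduced word of $w_0$. The resulting mutations act by conjugation by
\[
g(e_{\beta_1}\ox f_{\beta_1})^{-1}\cdots g(e_{\beta_\ell}\ox f_{\beta_\ell})^{-1},
\]
where the root vectors are formed with the $T_i$. This is $\oR^{-1}$ by the standard product formula; see \cite[Section 9]{Ip1}. Each factor is the dilogarithm of a monomial, conjugated by a finite product of such dilogarithms.

We have $T_{w_0}e_i=q_if_{i^*}K_{i^*}^{-1}$ and $T_{w_0}f_i=q_ie_{i^*}K_{i^*}$, where $w_0\alpha_i=-\alpha_{i^*}$. So the final seed consists of $\Xi$, $\Xi'$ and the vectors $(\deg\iota(f_i)-\ka_i,\deg\iota'(e_i)+\ka_i')$. The isometry $\sK$ maps it to $\Xi'*\Xi$.
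\end{proof}

By Theorem \ref{thm:normal}, the only other case is affine. We may pass to a common twist that is stable, with the spaces $N,N'$ of that theorem. In Section \ref{sec:proof} we construct $\mu$ for the twisted pair, and it acts as the flip on central monomials with exponents in $N\oplus N'$. Proposition \ref{prop:amal} transports it to the original pair, which gives (1).

\begin{proof}[Proof of (2) in affine type]
The algebra $B$ commutes with $\iota(\cU)$, so it is central. Then $\cT(N)$ commutes with $\iota(\cU)\subset\cT(V_\bt)\ox B$, so it is central too. Hence $N\oplus N'$ is the radical of $V\oplus V'$. Since $\ka_\delta=\ka'_\delta=0$, the map $\Theta$ also acts on it as the flip.

Consider maps into $\widehat\cT$ of the form $\Ad\Phi\circ M$, where $M$ is an isometry and $\Phi$ has lowest term $1$. Precomposing such a map with a mutation gives another one. Indeed, we may choose the sign of the mutation so that $M(\epsilon\xi)>0$, and then $\Phi$ is multiplied by one dilogarithm. Thus $\mu=\Ad\Phi\circ M$, where $\Phi$ is a finite product of factors $g_d(X^c)^{\pm1}$ with $c>0$.

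For the twisted pair, the flag minors of $\cU^-((tt')^{-1})$ have nonzero images, by \eqref{eq:pi1} below. By Propositions \ref{prop:twist} and \ref{prop:amal} and Lemma \ref{lem:extreme}, they are monomials in one seed of the mutation class of $\Xi'*\Xi$. Their commutation matrix is invertible of size $\ell(t)+\ell(t')$. So their exponents and the radical span the whole space.

The maps $\mu$ and $\Theta$ agree on all these monomials. Written in that seed, they therefore have the same linear part, and their conjugating factors differ by a central series. Hence $\mu=\Theta$. Comparing lowest terms in the original seed gives $M=\sK^{-1}$, so $\oR\Phi$ is central.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(1) in affine type}\label{sec:proof}

Let $\iota,\iota'$ be stable and in the normal form of Theorem \ref{thm:normal}, with primes marking the data of $\iota'$. Put $\pi=\iota*\iota'$ and $v=(tt')^{-1}$. We mutate both amalgamations towards a common seed.

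\subsection{Passing the letters through the first factor}

\begin{Lem}\label{lem:pass}
Let $G=\prod_sg_{d_{i'_s}}\big(\iota(e_{i'_s})\ox X^{x_s'}\big)$, with later letters on the left. There is a sequence of mutations of $\Xi*\Xi'$, avoiding $Z'\cup\Xi'_N$, after which $\pi$ is written as $\pi_1=\Ad G\circ\pi$ and the seed is
\[
\Xi_1=\Xi_{\bt'\bt}\sqcup\Xi_N\sqcup\Xi_N'\sqcup Z\sqcup\{\widetilde\zeta':\zeta'\in Z'\}.
\]
The letters of $\bt'\bt$ are the $(\ka_{i_s'},x_s')$ followed by the $(x_s,0)$. We have $V\oplus V'=V_{\bt'\bt}\oplus N\oplus N'$, and $\widetilde\zeta'$ has the same $N'$-component as $\zeta'$.
\end{Lem}
\begin{proof}
Give each $x_s'$ a left version $l_s=(\ka_{i_s'},x_s')$ and a right version $r_s=(-\ka_{i_s'},x_s')$. At stage $s$, the letters before $s$ are on the left and the others are on the right.

Apart from $\Xi$, $\Xi_N'$ and the images of $Z'$, the seed at this stage has the following vectors for each color $i$, when they exist:
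\begin{itemize}
\item differences of consecutive left letters, and $\deg\iota(f_i)$ minus the last left letter;
\item the first right letter minus $\codeg\iota(f_i)$, and differences of consecutive right letters.
\end{itemize}
At stage $1$ this is $\Xi*\Xi'$ by \eqref{eq:deg}. By (C2), the description is preserved by mutations in $\Xi$.

Let $i=i_s'$, and mutate in $\Xi$ so that $\iota(e_i)=X^y$. Then $m=r_s-\codeg\iota(f_i)$ equals $(y,x_s')$. It is orthogonal to the other left and right letters, and to the exponents of $\iota(f_j)$ for $j\ne i$. Moreover
\[
\om(\Xi,m)\le0,\qquad\om(r_s,m)=-d_i,\qquad\om(\deg\iota(f_i),m)=d_i,\qquad\deg\iota(f_i)+m=l_s.
\]
So mutation at $m$ gives the seed of stage $s+1$. Undo the mutations in $\Xi$. Altogether, expressions are conjugated by the $s$-th factor of $G$. By Lemma \ref{lem:local}, this replaces $X^{r_s}$ by $X^{l_s}$ in the sum of $\iota(f_i)\ox1$ and the current letters of color $i$. It fixes the corresponding sums for the other colors.

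At the end we obtain $\Xi_{\bt'\bt}$, because $\deg\iota(f_i)$ is the first letter of color $i$ in $\bt$. All mutated vectors lie in $V\oplus V_{\bt'}=V_{\bt'\bt}\oplus N$, which gives the claims on $\Xi_N'$ and $\widetilde\zeta'$.
\end{proof}

The proof shows that $\Ad G$ sends $\iota(f_i)\ox1+K_i^{-1}\ox\phi_{\bt'}(f_i)$ to $\iota(f_i)\ox1+K_i\ox\phi_{\bt'}(f_i)$. So the leading part of $\pi_1(f_i)$ along $Z\cup\{\widetilde\zeta'\}$ is $\phi_{\bt'\bt}(f_i)$.

On $\cU^-(v)$ we can say more. By \eqref{eq:coideal} and Theorem \ref{thm:normal}(3), we may replace $\iota'$ by $\phi_{\bt'}$ in $\pi$. Conjugation by $G$ then gives $\sK^{-1}(\phi_{\bt'}\ox\iota)\Delta$, where $\phi_{\bt'}(K_i):=\iota'(K_i)$. For the same reason we may now replace $\iota$ by $\phi_\bt$. Hence
\begin{equation}\label{eq:pi1}
\pi_1=\phi_{\bt'\bt}\quad\text{on }\cU^-(v).
\end{equation}

Extend $h$ to $V\oplus V'$ by $h(y)=-(\varrho,|y_N|+|y_{N'}|)$, using the decomposition of Lemma \ref{lem:pass}. By \eqref{eq:p}, $h=\om(p(\varrho),\cdot)$ on vectors of weight zero, where $p$ now refers to $\bt'\bt$.

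\begin{Lem}\label{lem:positive}
We have $h(\widetilde\zeta')>0$ for every $\zeta'\in Z'$.
\end{Lem}
\begin{proof}
Let $\nu=\nu_{\zeta'}$. By \eqref{eq:pi1}, \eqref{eq:Ber} and (C5), $h(\widetilde\zeta')=\nu(\pi(D^-_{v,\varrho}))$.

Elements of $\iota'(\cU^-(v))$ are universally Laurent with exponents in $V_{\bt'}$, and $\zeta'\notin V_{\bt'}$. So $\nu\ge0$ on them by (C4). By \eqref{eq:coideal}, $\nu\ge0$ on $\pi(\cU^-(v))$.

Suppose that $\nu$ vanishes on every flag minor $\pi(D_s^-)$ of $\cU^-(v)$. Their components of degree zero for $\om(\cdot,\zeta')$ then have the same invertible commutation matrix, of size $\ell(t)+\ell(t')$. These components lie in
\[
\cT\big(V_\bt\oplus(V_{\bt'}\cap\zeta'^\perp)\big)\ox B.
\]
By Theorem \ref{thm:normal}(2) this torus has rank $\ell(t)+\ell(t')-1$, which contradicts Lemma \ref{lem:rank}. So some flag minor has positive valuation. By (Q2), so does the last flag minor of the same color, and hence so does $D^-_{v,\varrho}$.
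\end{proof}

\subsection{The generators agree}

Apply Lemma \ref{lem:pass} to $\pi'=\iota'*\iota$ as well. Then apply the cluster transformation from the word $\bt\bt'$ to the word $\bt'\bt$, extended by the identity on $N\oplus N'$. We obtain a realization $\pi_2$ on the same space $V_{\bt'\bt}\oplus N\oplus N'$. With $\Sigma=\Xi_{\bt'\bt}\sqcup\Xi_N\sqcup\Xi_N'$, the two seeds are
\[
\Xi_1=\Sigma\sqcup\{\zeta\}\sqcup\{\widetilde\zeta'\},\qquad\Xi_2=\Sigma\sqcup\{\widetilde\zeta\}\sqcup\{\zeta'\}.
\]
We keep the name of a node after mutating at other nodes. Both seeds are bases of the weight zero subspace. The functional $h$ vanishes on $\Sigma$ and is positive on all other nodes of both seeds.

\begin{Lem}\label{lem:same}
We have $\pi_1(f_i)=\pi_2(f_i)$ and $\pi_1(K_i)=\pi_2(K_i)$.
\end{Lem}
\begin{proof}
Since $\ka_\delta=\ka'_\delta=0$, the exponent of $K_i$ is $\frac12p(\alpha_i)+n_i+n_i'$ in both cases.

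By \eqref{eq:pi1}, the two maps agree on the flag minors of $\cU^-(v)$. By (Q6) for the translation $tt'$, it remains to compare them on $\theta(a)$, for $a$ of weight $\beta$.

Let $\F=\Frac(B\ox B')$. The element $\pi(K_\beta)^{\mp1}\pi\theta(a)$ lies in $\Frac(\cT(V_\bt\oplus V_{\bt'})\ox\F)$ and commutes with the flag minors. By Lemma \ref{lem:rank} it lies in $\F$. So it vanishes unless $\beta$ is imaginary, and in all cases $\pi\theta(a)\in\F$.

The field $\F$ commutes with $\oR$ and $G$, and $\sK$ acts on it as the flip. Therefore
\[
\pi_1\theta(a)=\pi\theta(a)=\pi'\theta(a)=\pi_2\theta(a).\qedhere
\]
\end{proof}

\subsection{The seeds agree}

We show that $\widetilde\zeta=\zeta$ and $\widetilde\zeta'=\zeta'$ for all $\zeta\in Z$ and $\zeta'\in Z'$. The two nodes of each pair have the same multiplier by construction. We use induction on the value of $h$ at the node without a tilde. By symmetry, consider $\zeta\in Z$.

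Let $\Sigma^*$ consist of $\Sigma$ and the nodes without a tilde whose $h$-value is smaller than $h(\zeta)$. By induction, $\Sigma^*\subset\Xi_1\cap\Xi_2$. By Theorem \ref{thm:normal}(2) and (C5), there is an $i$ with $\nu_\zeta(\phi_{\bt'\bt}(f_i))<0$. Put $s=\pi_1(f_i)=\pi_2(f_i)$. It is a cluster monomial for both seeds, with the same degree. In both, its leading part along the complement of $\Sigma$ is $\phi_{\bt'\bt}(f_i)$.

\emph{Step 1: $\zeta-\widetilde\zeta$ lies in the span of $\Sigma^*$.} The two vectors have the same $N$-component. In $\Xi_2$, the $N$-components of the nodes in $\Xi_N\cup\{\widetilde\zeta\}$ are linearly independent, and those of the other nodes vanish. So
\begin{equation}\label{eq:expand}
\zeta\equiv\widetilde\zeta+\sum_{\zeta'\in Z'}n_{\zeta'}\zeta'\mod\Q\Sigma.
\end{equation}
Mutations in $\Sigma$ do not change the coefficients $n_{\zeta'}$. Use them to make $\phi_{\bt'\bt}(f_i)$ a monomial $X^y$. Then $\om(y,\zeta)<0$ by (C5), so $y+\zeta$ is an exponent of $s$ by (C3). Now (C2) for $\Xi_2$ gives $n_{\zeta'}\ge0$.

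Apply $h$ to \eqref{eq:expand}. Since $h(\widetilde\zeta)>0$ and the $n_{\zeta'}$ are nonnegative integers, $n_{\zeta'}>0$ implies $h(\zeta')<h(\zeta)$. Such $\zeta'$ lie in $\Sigma^*$.

\emph{Step 2: $\zeta=\widetilde\zeta$.} The leading part of $s$ along the complement of $\Sigma^*$ is the same for both seeds, and it contains the terms of $\phi_{\bt'\bt}(f_i)$. Mutate both seeds by the same sequence in $\Sigma^*$, so that this leading part becomes a monomial $X^y$. Then $y=\deg s$ in both seeds, $\om(y,\Sigma^*)\ge0$, and $\om(y,\zeta)<0$ by (C5).

So $y+\zeta$ is an exponent of $s$. By (C2) for $\Xi_2$ and Step 1, $\zeta=\widetilde\zeta+n$ with $n\in\N\Sigma^*$. It follows that $\om(y,\widetilde\zeta)\le\om(y,\zeta)<0$, so $y+\widetilde\zeta$ is an exponent too. By (C2) for $\Xi_1$, $\widetilde\zeta=\zeta+n'$ with $n'\in\N\Sigma^*$. Hence $n=n'=0$. The equality $\zeta=\widetilde\zeta$ persists when we mutate back.

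Thus $\Xi_1=\Xi_2$. By Lemma \ref{lem:same} and \eqref{eq:deg}, the cluster monomials $\pi_1(e_i)$ and $\pi_2(e_i)$ have the same degree, so $\pi_1=\pi_2$. Following the mutations from $\Xi'*\Xi$ to $\Xi_2$, and then back from $\Xi_1$ to $\Xi*\Xi'$, gives the required $\mu$. Mutations fix central monomials, so $\mu$ acts as the flip on those with exponents in $N\oplus N'$. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
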